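\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\seg}[2]{\overline{#1\,#2}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A short route to robust chaos: one triangle and horizontal widths.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glendinning and Simpson proved that the two-dimensional border-collision normal form has a chaotic attractor throughout the parameter regime of Banerjee, Yorke, and Grebogi, and that in part of this regime it is transitive on the closure of an unstable manifold. We give short, self-contained proofs of both theorems. The trapping region is a translate of a forward invariant triangle, expansion is read from the first component of a vector, and transitivity (indeed mixing) follows from the sign of one affine function. We also show that one set identity in their second theorem is false as printed, and prove it with the missing closure inserted.
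\end{abstract}

\section{Introduction}
\label{sec:intro}

A piecewise-linear map can fold phase space without having a critical point at which expansion is lost. For this reason its chaotic attractor may survive all small changes to the parameters, a phenomenon known as robust chaos. The standard setting for studying it is the border-collision normal form of Nusse and Yorke \cite{NuYo92},
\begin{equation}
f(x,y) = \begin{cases}
f_L(x,y) = (\tau_L x + y + 1,\, -\delta_L x), & x \le 0, \\
f_R(x,y) = (\tau_R x + y + 1,\, -\delta_R x), & x \ge 0.
\end{cases}
\label{eq:f}
\end{equation}

Banerjee, Yorke, and Grebogi \cite{BaYo98} predicted robust chaos for \eqref{eq:f} in an explicit parameter regime $\cR$. Glendinning and Simpson \cite{GlSi} confirmed this, in the sense of Lyapunov exponents, by adapting Misiurewicz's analysis of the Lozi map \cite{Mi80}. They also obtained transitivity in part of $\cR$. Ghosh, McLachlan, and Simpson \cite{GhMc23} carried the first result over to determinants of either sign. Ghosh and Simpson \cite{GhSi22} developed the second to obtain Devaney chaos, and Kucharski \cite{Ku22,Ku23} proved mixing for orientation-preserving Lozi maps and for an axiomatically defined class of Lozi-like maps.

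Here we reprove the two theorems of \cite{GlSi} from four short lemmas. The overall strategy remains that of Misiurewicz: trap the orbits, find a cone, and show that line segments are stretched faster than they are cut. The savings come from three places.

First, in \cite{GlSi} a forward invariant triangle is perturbed on two different scales, and the images of the vertices are checked both before and after the perturbation. We choose a triangle that needs only to be translated, so the check is made once and comes down to one sign.

Second, expansion is measured in \cite{GhMc23,GhSi22,GlSi} with the Euclidean norm, which leads to quadratic inequalities (four lemmas in \cite{GlSi}). Changing the norm is a standard device in hyperbolic dynamics, and here it removes these calculations entirely. We keep the cone of \cite{GlSi} and measure only horizontal extent.

Third, the transitivity arguments of \cite{GhSi22,GlSi} rest on a description of how a stable manifold cuts the image of the invariant triangle. We use only that one affine function is positive on the left half of the attractor. This fact limits the cutting of segments, identifies the attractor, and replaces the inclination argument by a formula.

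The results are stated in \S\ref{sec:results}. We build the trapping region in \S\ref{sec:trap} and finish the proof of the first theorem in \S\ref{sec:cone}. The second theorem is proved in \S\ref{sec:Wu} and \S\ref{sec:trans}. The counterexample to its printed form is given in \S\ref{sec:example}, and \S\ref{sec:conc} shows that one hypothesis can be dropped.

\section{Preliminaries and main results}
\label{sec:results}

\subsubsection*{Fixed points and their invariant lines}

Let $A_L$ and $A_R$ be the Jacobian matrices of $f_L$ and $f_R$. We always assume
\begin{equation}
\delta_L > 0, \qquad \delta_R > 0, \qquad \tau_L > \delta_L + 1, \qquad \tau_R < -(\delta_R + 1).
\label{eq:cond1}
\end{equation}
Then $f$ is a homeomorphism that takes $x \le 0$ onto $y \ge 0$ and $x \ge 0$ onto $y \le 0$. The eigenvalues of $A_L$ are $a,s$ and those of $A_R$ are $-b,-t$, where $a,b > 1$ and $0 < s,t < 1$. Thus
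\[
\tau_L = a+s, \qquad \delta_L = as, \qquad \tau_R = -(b+t), \qquad \delta_R = bt.
\]
Put $c = \min(a,b) > 1$. Subscripts $1$ and $2$ denote the coordinates of a point or vector. There are two saddle fixed points, $Y$ in $x<0$ and $X$ in $x>0$:
\[
Y = \frac{(-1,\,\delta_L)}{(a-1)(1-s)}, \qquad X = \frac{(1,\,-\delta_R)}{(1+b)(1+t)}.
\]

For $\lambda \ne 1$ let $\ell_\lambda(x,y) = \lambda x + y + \frac{\lambda}{\lambda-1}$. If $\lambda$ is an eigenvalue of $A_J$, where $J \in \{L,R\}$, then $\lambda \tau_J - \delta_J = \lambda^2$, and so
\begin{equation}
\ell_\lambda \circ f_J = \lambda\, \ell_\lambda .
\label{eq:ell}
\end{equation}
Hence the stable and unstable lines $E^s(Y)$ and $E^u(Y)$ are the zero sets of $\ell_a$ and $\ell_s$, respectively. Likewise $E^s(X)$ and $E^u(X)$ are the zero sets of
\[
p = \ell_{-b} = y - bx + \frac{b}{b+1} \qquad \text{and} \qquad q = \ell_{-t} = y - tx + \frac{t}{t+1}.
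\]
In the affine coordinates $(p,q)$ the map $f_R$ is $(p,q) \mapsto (-bp,-tq)$. The points to the left of $E^s(X)$ are those with $p>0$.

\subsubsection*{The regime $\cR$ and Lyapunov exponents}

The regime $\cR$ is defined by \eqref{eq:cond1} and $\phi > 0$, where
\begin{equation}
\phi = \delta_R - \big( \tau_R + \delta_L + \delta_R - (1+\tau_R) a \big) a
= a^2 (1-s) - (a-1)(\delta_R - a \tau_R).
\label{eq:phi}
\end{equation}
A {\em trapping region} is a non-empty compact set that $f$ maps into its interior. As in \cite{GlSi}, the intersection of its forward images provides a {\em topological attractor}. Let $\Sigma_\infty$ consist of the points whose forward orbits meet $x=0$. For $z \notin \Sigma_\infty$, the {\em Lyapunov exponent} in a direction $v$ is $\lim_{n \to \infty} \frac{1}{n} \ln \| \rD f^n(z) v \|$, when this limit exists. The following contains \cite[Theorem 2.1]{GlSi}.

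\begin{theorem}
\label{th:Lyap}
Assume \eqref{eq:cond1} and $\phi>0$. Then $f$ has a topological attractor. Moreover, with $v = (1,0)$ we have $\| \rD f^n(z) v \| \ge c^n$ for all $z \notin \Sigma_\infty$ and $n \ge 1$. In particular, on the attractor the Lyapunov exponent in the direction $v$ is at least $\ln c > 0$ wherever it exists.
\end{theorem}

\subsubsection*{A homoclinic point and a mixing attractor}

Let $W^u(X)$ be the set of points whose backward orbits converge to $X$, and let $\Lambda = \cl(W^u(X))$. The line $E^u(X)$ meets $y=0$ at $T = \big( \frac{1}{1+t}, 0 \big)$. If the segment $\seg{T}{f^2(T)}$ crosses $E^s(X)$, we call the crossing point $Z$, write $\Delta_0$ for the compact filled triangle $XTZ$, and set
\[
\Delta = \bigcup_{n \ge 0} f^n(\Delta_0), \qquad \tilde{\Delta} = \bigcap_{n \ge 0} f^n(\Delta).
\]
The map is {\em transitive} on an invariant set $\Gamma$ if, for any open sets $M$ and $N$ that meet $\Gamma$, we have $f^n(M \cap \Gamma) \cap N \ne \varnothing$ for some $n \ge 0$. It is {\em mixing} on $\Gamma$ if this holds for all large $n$. The second theorem assumes
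\begin{equation}
\tau_L > \frac{\delta_L + 2}{\sqrt{2}}, \qquad \tau_R < -\frac{\delta_R + 2}{\sqrt{2}}.
\label{eq:cond2}
\end{equation}
These inequalities say $(a - \sqrt{2})(\sqrt{2} - s) > 0$ and $(b - \sqrt{2})(\sqrt{2} - t) > 0$, that is, $c > \sqrt{2}$.

\begin{theorem}
\label{th:trans}
Assume \eqref{eq:cond1}, \eqref{eq:cond2}, $\phi>0$, and $\delta_L, \delta_R < 1$. Then
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $f^2(T)$ is to the left of $E^s(X)$, and $Z$ exists;
\item $W^u(X) \subseteq \tilde{\Delta}$, and $\cl(\tilde{\Delta}) = \bigcap_{n \ge 0} f^n(\cl(\Delta)) = \Lambda$;
\item $f$ is mixing, and hence transitive, on both $\tilde{\Delta}$ and $\Lambda$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.2]{GlSi}, with the same hypotheses, except that (iii) is stronger and that (ii) is printed there as $\tilde{\Delta} = \Lambda$. Our (ii) gives that identity once either $\Delta$ or $\tilde{\Delta}$ is replaced by its closure. The proof of \cite[Lemma 6.2]{GlSi} tacitly takes $\Delta$ to be closed, and the next result shows that the correction cannot be avoided.

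\begin{proposition}
\label{pr:example}
Let $a = \frac{3}{2}$ and $b = 2$. For all sufficiently small $s,t>0$ the hypotheses of Theorem \ref{th:trans} hold, but $\Lambda$ contains a point of period three that is not in $\Delta$. In particular $\tilde{\Delta} \ne \Lambda$.
\end{proposition}

\section{A triangle and its translate}
\label{sec:trap}

The lines $E^s(Y)$ and $E^u(Y)$ meet $x=0$ at $S = \big( 0, \frac{-a}{a-1} \big)$ and $G = \big( 0, \frac{s}{1-s} \big)$. The filled triangle $YGS$ is therefore given by $\ell_a \ge 0$, $\ell_s \le 0$, $x \le 0$. Further along $E^u(Y)$ lies $D = f(G) = \big( \frac{1}{1-s}, 0 \big)$. We extend the triangle to a point just past $D$, see Fig.~\ref{fig:Omega}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.3,yscale=1.1]
\fill[black!15] (-2.667,1) -- (1.333,0) -- (-1.494,-0.435) -- (-2,0) -- cycle;
\draw[->,gray] (-3,0) -- (2,0) node[right,black] {$x$};
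\draw[->,gray] (0,-3.2) -- (0,1.2) node[right,black] {$y$};
\draw[thick] (-2.667,1) -- (1.45,-0.029) -- (0,-3) -- cycle;
\node[left] at (-2.667,1) {\footnotesize $Y$};
\node[above right] at (0,0.333) {\footnotesize $G$};
\node[above] at (1.333,0) {\footnotesize $D$};
\node[below right] at (1.45,-0.029) {\footnotesize $D'$};
\node[right] at (0,-3) {\footnotesize $S$};
\node[below left] at (-2,0) {\footnotesize $f(S)$};
\node[below right] at (-1.45,-0.4) {\footnotesize $f(D')$};
\end{tikzpicture}
\caption{The triangle $\Omega = YD'S$ and its image (shaded), for $a=b=1.5$, $s=0.25$, $t=0.2$.}
\label{fig:Omega}
\end{figure}

\begin{lemma}
\label{le:trap}
Assume \eqref{eq:cond1} and $\phi>0$. Let $\Omega$ be the filled triangle $YD'S$, where $D' \in E^u(Y)$ is to the right of $D$ and sufficiently close to it. Then $f(\Omega) \subseteq \Omega$, and $\Omega + (0,\ee)$ is a trapping region for all small $\ee>0$.
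\end{lemma}

\begin{proof}
Both coordinates of $f(D) = (\tau_R D_1 + 1, -\delta_R D_1)$ are negative, so $\ell_s(f(D)) < 0$. Also
\[
\ell_a(f(D)) = \frac{a^2}{a-1} - \frac{\delta_R - a \tau_R}{1-s} = \frac{\phi}{(a-1)(1-s)} > 0.
\]
Thus $f(D)$ is in the interior of $YGS$, and by continuity so is $f(D')$.

The map is affine on each of the triangles $YGS$ and $GD'S$, so $f(\Omega)$ lies in the convex hull of $Y$, $D$, $f(D')$, and $f(S) = Y + s(S-Y)$. These four points belong to the convex set $\Omega \setminus \seg{S}{D'}$. Hence $f(\Omega)$ is a compact subset of $\Omega$ that misses the side $\seg{S}{D'}$.

Since $s<1<a$, translation by $(\ee,-\ee)$ increases $\ell_a$ and decreases $\ell_s$. That is, it moves points strictly inwards from the other two sides. So $f(\Omega) + (\ee,-\ee) \subseteq {\rm int}(\Omega)$ for small $\ee>0$. Finally $f(x,y+\ee) = f(x,y) + (\ee,0)$, and therefore
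\[
f \big( \Omega + (0,\ee) \big) = f(\Omega) + (\ee,-\ee) + (0,\ee) \subseteq {\rm int}(\Omega) + (0,\ee). \qedhere
\]
\end{proof}

\section{Horizontal expansion and Lyapunov exponents}
\label{sec:cone}

Let $K = [-s,t]$. The {\em width} of a vector or line segment is the length of its projection onto the $x$-axis.

\begin{lemma}
\label{le:cone}
Assume \eqref{eq:cond1}. If a vector $v$ has slope in $K$, then so do $A_L v$ and $A_R v$, and their widths are at least $c$ times that of $v$.
\end{lemma}

\begin{proof}
We may take $v = (1,m)$ with $m \in K$, so that $A_J v = (\tau_J + m, -\delta_J)$. Then $\tau_L + m \ge a$ and $\tau_R + m \le -b$. The new slopes are thus $\frac{-as}{\tau_L + m} \in [-s,0)$ and $\frac{bt}{|\tau_R + m|} \in (0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lyap}]
Lemma \ref{le:trap} gives the attractor. If $z \notin \Sigma_\infty$, then $\rD f^n(z)$ is a product of $n$ matrices, each equal to $A_L$ or $A_R$. The vector $v = (1,0)$ has slope $0 \in K$, so by Lemma \ref{le:cone} the width of $\rD f^n(z) v$, and hence its norm, is at least $c^n$.
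\end{proof}

\section{The unstable manifold of $X$}
\label{sec:Wu}

In this section and the next we assume \eqref{eq:cond1}, $\phi>0$, and $c > \sqrt{2}$. We begin by locating $W^u(X)$.

Since $T_1 - X_1 = b X_1$, the segments $f_R^{-n}(\seg{X}{T})$ stay in $x \ge 0$ as they shrink to $X$. Thus $\seg{X}{T} \subseteq W^u(X)$. Conversely, a backward orbit that converges to $X$ eventually lies on $E^u(X)$ and alternates between the two sides of $X$, so it visits $\seg{X}{T}$ infinitely often. Hence
\begin{equation}
W^u(X) = \bigcup_{k \ge n} f^k(\seg{X}{T}) \qquad \text{for every } n \ge 0.
\label{eq:Wu}
\end{equation}
As $\seg{X}{T}$ has slope $t$, Lemma \ref{le:cone} shows that $W^u(X)$ is a union of segments of positive width with slopes in $K$.

The triangle $\Omega$ contains $S$, $G$, and $D$, so it contains $(0,-1)$, $(0,0)$, and $(1,0)$. Since $X_2 < 0 < X_1$ and $X_1 - X_2 = \frac{1+bt}{(1+b)(1+t)} < 1$, we have $X \in {\rm int}(\Omega)$. Every point of $W^u(X)$ therefore has a backward iterate in $\Omega$, and so lies in $\Omega$. Thus $\Lambda$ is a compact subset of $\Omega$, and $f(\Lambda) = \Lambda$.

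The next lemma is the key step. It takes the place of \cite[Lemma 7.1]{GlSi}, where the inequality $s+t<1$ also appears (see too \cite{GhSi22}).

\begin{lemma}
\label{le:sign}
We have $s+t<1$, and $p(z) > 0$ for every $z \in \Lambda$ with $z_1 \le 0$.
\end{lemma}

\begin{proof}
Divide the inequality $\phi>0$ by $a^2$, then use $b > bt$, and then $a,b > \sqrt{2}$:
\[
1-s > \Big( 1 - \frac{1}{a} \Big) \Big( t + b + \frac{bt}{a} \Big)
> t \Big( 1 - \frac{1}{a} + b \Big( 1 - \frac{1}{a^2} \Big) \Big)
> t \Big( 1 - \frac{1}{\sqrt{2}} + \frac{\sqrt{2}}{2} \Big) = t.
\]
Now write $z = f(x,y)$ with $(x,y) \in \Lambda \subseteq \Omega$. If $x \le 0$, then $z_2 \ge 0 \ge z_1$, so $p(z)>0$. If $x>0$, the inequalities $z_1 \le 0$ and $\ell_s(x,y) \le 0$ read
\[
y - bx \le tx - 1, \qquad y - bx \le \frac{s}{1-s} - (b+s) x.
\]
Adding these with weights $b+s$ and $t$ gives
\[
(b+s+t)(y-bx) \le -b - s + \frac{st}{1-s} < -b.
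\]
As $s+t<1$, it follows that $y - bx < -\frac{b}{b+1}$. So $p(x,y)<0$, and $p(z) = -b\,p(x,y) > 0$.
\end{proof}

Part (i) below uses the same comparison as \cite[Lemma 6.1]{GlSi}, and the use of area in part (ii) goes back to \cite{Mi80}.

\begin{proof}[Proof of Theorem \ref{th:trans}(i) and (ii)]
(i) The segment $f(\seg{X}{T}) = \seg{X}{f(T)} \subseteq W^u(X)$ has slope $t$ and extends a width $b^2 X_1$ to the left of $X$. Its part in $x \le 0$ runs from $f^{-1}(T)$ to $f(T)$ and has width $(b^2-1) X_1$. The image of this part is $\seg{T}{f^2(T)}$, which is therefore in $W^u(X)$, and
\[
T_1 - f^2(T)_1 = (\tau_L + t)(b^2-1) X_1 > a \Big( b - \frac{1}{b} \Big) b X_1 > b X_1 = T_1 - X_1 .
\]
So $f^2(T)_1 < X_1$, while $f^2(T)_2 > 0 > X_2$. Hence $p(f^2(T)) > p(X) = 0$. Since $p(T) = \frac{b}{1+b} - \frac{b}{1+t} < 0$, the point $Z$ exists.

(ii) The sides $\seg{X}{T}$ and $\seg{T}{Z}$ of $\Delta_0$ lie in $\Lambda$, as do all their images. By Lemma \ref{le:sign}, the set $\Lambda \cap E^s(X)$ lies in $x>0$. So, by induction, $f^k$ takes the third side $\seg{X}{Z}$ to the segment from $X$ to $f^k(Z) \in \Lambda \cap E^s(X)$, of length $t^k \| Z-X \|$. The boundary of $f^k(\Delta_0)$ is thus within $t^k \| Z-X \|$ of $\Lambda$.

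The area of $f^k(\Delta_0)$ is at most $\delta^k {\rm Area}(\Delta_0)$, where $\delta = \max(\delta_L,\delta_R) < 1$. This bounds the radius of any disc that it contains, so every point of $f^k(\Delta_0)$ is within
\begin{equation}
r_k = \sqrt{\delta^k {\rm Area}(\Delta_0) / \pi} + t^k \| Z-X \|
\label{eq:rk}
\end{equation}
of $\Lambda$. The $r_k$ decrease to zero, and $f^n(\cl(\Delta)) = \cl \big( \bigcup_{k \ge n} f^k(\Delta_0) \big)$ is within $r_n$ of $\Lambda$. Together with \eqref{eq:Wu} this gives
\[
W^u(X) \subseteq \tilde{\Delta} \subseteq \bigcap_{n \ge 0} f^n(\cl(\Delta)) \subseteq \Lambda ,
\]
and (ii) follows by taking closures.
\end{proof}

\section{Transitivity and mixing}
\label{sec:trans}

We now use Misiurewicz's idea \cite{Mi80} that stretching by $c^2>2$ outweighs one cut in every two iterations (compare \cite[Lemma 7.2]{GlSi} and \cite{Ku23}).

\begin{lemma}
\label{le:cross}
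Let $\alpha \subseteq \Lambda$ be a segment of width $h>0$ with slope in $K$. Then for some $k \ge 0$ the function $p$ takes both positive and negative values on $f^k(\alpha)$.
\end{lemma}

\begin{proof}
Suppose not. If $f^k(\alpha)$ has a point $z$ on $x=0$, then $p(f(z)) = -b\,p(z) < 0$ by Lemma \ref{le:sign}. So $p \le 0$ on all of $f^{k+1}(\alpha)$, and by the same lemma this set lies in $x>0$. Thus no two consecutive iterates of $\alpha$ both meet $x=0$.

It follows that $f^{2n}(\alpha)$ consists of at most $2^n$ segments. By Lemma \ref{le:cone} their widths sum to at least $c^{2n} h$, so one of them has width at least $(c^2/2)^n h$. For large $n$ this is impossible because $\Lambda$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trans}(iii)]
Let $M$ and $N$ be open sets that meet $\Lambda$, and hence meet $W^u(X)$. Choose a segment $\alpha \subseteq M \cap W^u(X)$ of positive width with slope in $K$, and let $\gamma = f^k(\alpha)$ be given by Lemma \ref{le:cross}. As $\gamma$ is connected, $p(\gamma)$ is a neighbourhood of $0$.

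By Lemma \ref{le:sign} and compactness, there exists $\eta>0$ such that all points of $\Lambda$ with $|p| \le \eta$ lie in $x>0$. By iterating a point of $N \cap W^u(X)$ backwards we find $w \in E^u(X)$ and $j \ge 0$ with $|p(w)| \le \eta$ and $f^j(w) \in N$.

For every large $n$ there exists $z_n \in \gamma$ with $p(z_n) = (-b)^{-n} p(w)$. By induction on $i = 0,\ldots,n$, the point $f^i(z_n) \in \Lambda$ has $p = (-b)^{i-n} p(w)$ and so lies in $x>0$. Therefore
\[
p(f^n(z_n)) = p(w), \qquad q(f^n(z_n)) = (-t)^n q(z_n) \to 0 = q(w),
\]
because $q$ is bounded on $\gamma$. That is, $f^n(z_n) \to w$. Hence $f^{k+n+j}(\alpha)$ meets $N$ for all large $n$. Since $\alpha \subseteq M \cap W^u(X)$ and $W^u(X) \subseteq \tilde{\Delta} \subseteq \Lambda$, the map is mixing on both $\tilde{\Delta}$ and $\Lambda$.
\end{proof}

\section{The need for a closure}
\label{sec:example}

Both theorems are now proved, and it remains to justify our form of Theorem \ref{th:trans}(ii). The example was suggested by the numerical observation in \cite{GhSi22} that $W^u(X)$ can meet the stable manifold of a period-three orbit.

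\begin{proof}[Proof of Proposition \ref{pr:example}]
As $s,t \to 0$ we have $\delta_L, \delta_R \to 0$ and $\phi \to \frac{3}{4}$, so the hypotheses hold. At the limiting values $s=t=0$ we have $X = (\frac{1}{3},0)$, $T = (1,0)$, and $f(T) = (-1,0)$, and $f$ has the periodic orbit
\[
P^* = (-\tfrac{3}{5},0) \mapsto (\tfrac{1}{10},0) \mapsto (\tfrac{4}{5},0) \mapsto P^* .
\]
This orbit avoids $x=0$. So on some fixed disc centred at $P^*$, and for all small $s$ and $t$, the map $f^3$ equals the affine map $g = f_R^2 \circ f_L$.

At $s=t=0$ we have $g(x,y) = (6x+4y+3,0)$, with simple eigenvalues $6$ and $0$. The eigenvector $(2,-3)$ for $0$ is transverse to $\seg{X}{f(T)}$, and $P^*$ lies strictly between the ends of this segment. Hence for small $s,t>0$ the map $g$ has a fixed point $P$ and a real eigenvalue $\mu$ near $0$ whose eigenline through $P$ meets $\seg{X}{f(T)} \subseteq W^u(X)$ at a point $Q$. Both $P$ and $Q$ tend to $P^*$ as $s,t \to 0$. So for small $s,t>0$ the point $P$ has period three, and $f^{3n}(Q) = P + \mu^n (Q-P) \to P$. Thus $P \in \Lambda$.

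Next, $q = y - t(x - T_1)$ is positive at every point with $y>0$ and $x<T_1$. One such point is $Z$, so by checking vertices we see that $p \le 0 \le q$ on $\Delta_0$. Another such point is $f(P)$, so $q(f^2(P)) = -t\,q(f(P)) < 0$. Finally $p(P) \to \frac{28}{15}$ and $p(f(P)) \to \frac{7}{15}$ as $s,t \to 0$, so these values are positive for small $s$ and $t$. The orbit of $P$ therefore misses $\Delta_0$. As $f$ is invertible, $P \notin \Delta$.
\end{proof}

\section{Discussion}
\label{sec:conc}

The assumption $\delta_L, \delta_R < 1$ was used only for the first term of \eqref{eq:rk}. Glendinning and Simpson expected it to be unnecessary, and this can be confirmed by growing segments under $f^{-1}$, as in \cite{GhSi22}, but measuring their heights instead of their lengths.

Indeed, let $\kappa \in [-\frac{1}{a}, \frac{1}{b}]$. The second component of $A_J^{-1}(\kappa,1) = \big( \frac{-1}{\delta_J}, \kappa + \frac{\tau_J}{\delta_J} \big)$ is at least $\frac{1}{s}$ if $J=L$, and at most $-\frac{1}{t}$ if $J=R$. So this vector is a multiple of $(\kappa',1)$ with $\kappa'$ in the same interval. A segment of height $h$ in such a direction has either a part of height at least $\frac{sh}{s+t}$ in $y \ge 0$, or a part of height at least $\frac{th}{s+t}$ in $y \le 0$. Its preimage therefore contains a segment of the same kind with height at least $\frac{h}{s+t}$. Consequently no vertical segment in $f^k(\Delta_0)$ is longer than $(s+t)^k \,{\rm diam}(\Delta_0)$. This quantity decreases to zero by Lemma \ref{le:sign} and can replace the first term of \eqref{eq:rk}. Theorem \ref{th:trans} thus holds at every point of $\cR$ that satisfies \eqref{eq:cond2}.

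The condition $c>\sqrt{2}$ plays a more serious role, since elsewhere in $\cR$ the attractor can have several connected components (see \cite{GhSi22}). Our arguments also do not decide whether $\Omega$ can contain an attractor disjoint from $\Lambda$.

\begin{thebibliography}{9}

\bibitem{BaYo98}
S.~Banerjee, J.A.~Yorke, and C.~Grebogi.
Robust chaos.
{\em Phys. Rev. Lett.}, 80(14):3049--3052, 1998.

\bibitem{GhMc23}
I.~Ghosh, R.I.~McLachlan, and D.J.W.~Simpson.
Robust chaos in orientation-reversing and non-invertible two-dimensional piecewise-linear maps.
arXiv:2307.05144, 2023.

\bibitem{GhSi22}
I.~Ghosh and D.J.W.~Simpson.
Robust Devaney chaos in the two-dimensional border-collision normal form.
arXiv:2111.12893, 2021.

\bibitem{GlSi}
P.A.~Glendinning and D.J.W.~Simpson.
Constructing robust chaos: invariant manifolds and expanding cones.
arXiv:1906.11969, 2019. (Statements and numbering refer to this version.)

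\bibitem{Ku22}
P.~Kucharski.
Strange attractors for the family of orientation preserving Lozi maps.
arXiv:2211.10296, 2022.

\bibitem{Ku23}
P.~Kucharski.
Strange attractors for the generalized Lozi-like family.
arXiv:2302.04641, 2023.

\bibitem{Mi80}
M.~Misiurewicz.
Strange attractors for the Lozi mappings.
{\em Ann. New York Acad. Sci.}, 357:348--358, 1980.

\bibitem{NuYo92}
H.E.~Nusse and J.A.~Yorke.
Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems.
{\em Physica D}, 57:39--57, 1992.

\end{thebibliography}

\end{document}
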